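\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{stat}[thr]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{question}[thr]{Question}

\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\K{\mathcal{F}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\E{\mathbb{E}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\rk{\operatorname{rank}}

\begin{document}

\title{Two separations for the Kapranov rank of tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field, we construct $n\times n$ tropical matrices of Kapranov rank three and factorization rank $n^{\Omega(1/\log\log n)}$. In characteristic zero, the lower bounds in the literature for matrices of bounded Kapranov rank are polylogarithmic. The same construction gives matrices with $n$ rows, Kapranov rank $O(\log\log n)$, and factorization rank at least $n^{1-\varepsilon}$. We also show that a matrix with $n$ rows can have bounded Kapranov rank in characteristic $p$ and Kapranov rank at least $n^{1-\varepsilon}$ in characteristic zero. All the matrices are explicit.
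\end{abstract}

\maketitle

Develin, Santos, and Sturmfels~\cite{DSS} compared three ways to define the rank of a matrix over the semiring $(\R\cup\{\infty\},\min,+)$. The \textit{tropical rank} is defined in terms of minors, the \textit{Kapranov rank} in terms of liftings to power series over a ground field $\F$, and the \textit{factorization rank}, or \textit{Barvinok rank}, in terms of sums of rank-one matrices. If $\F$ is infinite, then
$$\text{tropical rank}\ \leqslant\ \text{Kapranov rank}\ \leqslant\ \text{factorization rank}.$$
The first inequality is known to be very loose. Kim and Roush~\cite{KR} found $n\times n$ matrices of tropical rank three whose Kapranov rank has order at least $\sqrt n$, and Shitov~\cite{Sh} obtained a gap of $n-o(n)$. The paper~\cite{Sh} raises two further problems, one on the factorization rank of matrices of fixed tropical rank and one on the dependence of the Kapranov rank on $\F$. Here we prove separations in both directions.

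Our main subject is the second inequality. A matrix of rank $k$ over a field of power series is a sum of $k$ rank-one matrices, and the inequality concerns the number of summands needed after tropicalization. In characteristic $p$ this number can be large for a simple reason. The pattern of non-incidences of a Desarguesian plane with $n$ points has Kapranov rank three, and the standard eigenvalue bound shows that its factorization rank has order at least $\sqrt n$. Such planes do not embed in characteristic zero, which is the usual setting of tropical geometry, and much less is known there. An example in~\cite{DSS} has Kapranov rank two and factorization rank of order $\log n$. The recent discrepancy estimate of G\"o\"os, Harms, Richter, and Sofronova~\cite{GHRS} for points and lines in an integer grid gives a power of $\log n$, and reduction modulo small primes shows that their matrices have polylogarithmic factorization rank. We have found no better bound in the literature for bounded Kapranov rank. A bound of the form $n^c$ follows from the work of de Wolf~\cite{dW}, but his matrices have Kapranov rank of order $\log n$.

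We show that Kapranov rank three suffices for an almost polynomial bound, and that $\log\log n$ suffices for a polynomial one. All logarithms are binary.

\begin{thr}\label{thrsquare}
There is a number $n_0$ such that, for every field $\F$ and all integers $n\geqslant n_0$, $k\geqslant3$, some $n\times n$ integer matrix $A$ has Kapranov rank at most $k$ over $\F$ and
$$\operatorname{factorization\ rank}(A)\geqslant n^{\mu/600},\quad\text{where}\quad\mu=\min\left\{1,\frac{k}{\log\log n}\right\}.$$
In particular, the bound for $k=3$ is $n^{1/(200\log\log n)}$.
\end{thr}

The number three cannot be lowered, since Kapranov rank two implies factorization rank $O(\log^2n)$, see Proposition~\ref{stattwo}. The question on factorization rank in~\cite{Sh} is posed for rectangular matrices, and for these we come close to the trivial upper bound $n$.

\begin{thr}\label{thrrect}
For every $\varepsilon>0$ there is a constant $C$ such that, for every field $\F$ and every sufficiently large $n$, some integer matrix with $n$ rows and at most $n^C$ columns has Kapranov rank at most $C\log\log n$ over $\F$ and factorization rank at least $n^{1-\varepsilon}$.
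\end{thr}

We turn to the role of the ground field. It is pointed out in~\cite{Sh} that the theorem of Kim and Roush lacks a counterpart for Kapranov ranks over two different fields. Some information can be extracted from results on zero patterns. The construction of Lubetzky and Stav~\cite{LS} gives ranks $n^{o(1)}$ and $n^{1-o(1)}$ in different characteristics, and the design matrices of~\cite{DSW} give ranks $o(n)$ and $\Omega(n)$, but the smaller rank is unbounded in both cases. The bounds of Alon, Moran, and Yehudayoff~\cite{AMY} on the sign rank of projective spaces imply that a bounded rank in characteristic $p$ is compatible with rank $n^{1/4-\varepsilon}$ in characteristic zero. For rectangular matrices, we obtain every exponent less than one.

\begin{thr}\label{thrfields}
Let $q$ be a prime power, let $h$ be a positive even integer, and let $n=q^h$. There is an $n\times n^h$ matrix with entries $0$ and $\infty$ whose Kapranov rank is at most $h^2$ over every field containing $\F_q$ and at least $n^{1-4/h}/(16h)$ over every field of characteristic zero.
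\end{thr}

If $h$ is fixed and $q$ runs over the powers of $p$, then the Kapranov ranks of these matrices over $\overline{\F}_p$, and hence their tropical ranks, stay bounded.

Our results do not answer the questions of~\cite{Sh} in their literal form, which concerns factorization rank exactly $n$ and the pair of fields $\mathbb{Q}$, $\R$. They also leave the following problem open.

\begin{question}\label{quest}
Are there constants $k$ and $c>0$ and arbitrarily large $n\times n$ matrices with complex Kapranov rank at most $k$ and factorization rank at least $n^c$?
\end{question}

\section{Preliminaries. Conflicts in a tropical matrix}

We write $A(i|j)$ for the entry of $A$ in row $i$ and column $j$. Let $\K$ be the field of formal series in $t$ with coefficients in $\F$, real exponents, and well-ordered support. We denote by $\deg z$ the smallest exponent occurring in $z\in\K$, and we set $\deg0=\infty$.

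\begin{defn}
A matrix $L$ over $\K$ is a \textit{lifting} of $A$ if $\deg L(i|j)=A(i|j)$ for all $i,j$. The \textit{Kapranov rank} of $A$ over $\F$ is the least rank of a lifting. The \textit{factorization rank} of $A$ is the least $r$ for which one can write
\begin{equation}\label{eqfact}
A(i|j)=\min_{1\leqslant\tau\leqslant r}\bigl(b_\tau(i)+c_\tau(j)\bigr)
\end{equation}
with all $b_\tau(i)$, $c_\tau(j)$ in $\R\cup\{\infty\}$.
\end{defn}

Neither rank changes if we transpose the matrix, repeat a row or column, or add a real constant to a row or column. Our lower bound on the factorization rank uses $2\times2$ submatrices only.

\begin{defn}
Two positions $(i|j)$ and $(i'|j')$ of a real matrix $A$ are \textit{in conflict} if
$$A(i|j')+A(i'|j)>A(i|j)+A(i'|j').$$
A set of positions is \textit{conflict-free} if no two of its elements are in conflict.
\end{defn}

\begin{lem}\label{lemcover}
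The positions of a real matrix of factorization rank $r$ can be covered by $r$ conflict-free sets.
\end{lem}

\begin{proof}
Let the $\tau$th set consist of the positions at which the $\tau$th term attains the minimum in~\eqref{eqfact}. If $(i|j)$ and $(i'|j')$ are two of them, then
$$A(i|j')+A(i'|j)\leqslant b_\tau(i)+c_\tau(j')+b_\tau(i')+c_\tau(j)=A(i|j)+A(i'|j').\qedhere$$
\end{proof}

The next statement is included only for comparison with Theorem~\ref{thrsquare}. Its proof is the familiar halving argument used to embed trees in $\ell_\infty$, see~\cite{LLR}.

\begin{stat}\label{stattwo}
A real matrix with $n\geqslant2$ columns and Kapranov rank at most two has factorization rank $O(\log^2n)$.
\end{stat}

\begin{proof}
Let $f(n)$ be the largest factorization rank of a real matrix $A$ with at most $n$ columns and Kapranov rank at most two. Since $\K$ is infinite, we can rescale the rows and columns and assume that $A(i|j)=\deg(\alpha_i-\beta_j)$. We can also assume that the $\beta_j$ are distinct and that there are at least two of them. Choose $j_0$ and $\rho\in\R$, with $\rho$ as large as possible, so that $\deg(\beta_j-\beta_{j_0})\geqslant\rho$ for more than half of the indexes $j$. An affine substitution makes $\beta_{j_0}=0$ and $\rho=0$.

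We divide $\K$ into classes. The series of negative degree form one class, and the others are classified by their constant terms. Every class contains at most $n/2$ of the $\beta_j$. The number
$$\deg(z-z')-\min\{\deg z,0\}-\min\{\deg z',0\}$$
is always nonnegative, and it vanishes if $z$ and $z'$ lie in different classes. So we can assume that $A$ is nonnegative and vanishes outside the diagonal blocks given by the classes.

Each block has a representation~\eqref{eqfact} with $f(\lfloor n/2\rfloor)$ terms. These terms are nonnegative, so their vectors $b_\tau$, $c_\tau$ can be shifted to be nonnegative. Concatenating the vectors over all blocks, and filling in $\infty$ where a class has no rows or no columns, we get $f(\lfloor n/2\rfloor)$ terms whose minimum equals $A$ on the blocks and is at least $A$ elsewhere. Now give distinct binary labels of length $\lceil\log(n+1)\rceil$ to the classes containing columns, and one more label to all the other rows. Each digit defines two all-zero submatrices, in which the labels of the row and the column differ in this digit. Together these submatrices cover all the positions outside the blocks. Hence $f(n)\leqslant f(\lfloor n/2\rfloor)+2\lceil\log(n+1)\rceil$.
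\end{proof}

\section{Constructing a matrix of small Kapranov rank}

We start from the matrix with entries $|X\cap Y|-1$, where $X$ and $Y$ are sets. This is the matrix used in~\cite{dW}, and its support is hard to cover by rectangles because of Razborov's bound for unique disjointness~\cite{Raz}. Its rank is large, but it is the constant term of a matrix of Laurent polynomials of small rank. To make the constant term visible to the function $\deg$, we have to cancel the negative powers of $t$, and we do so by attaching a polynomial to every row and every column.

Fix positive integers $\ell$, $d$ and an integer $g\geqslant2$, and put $m=g\ell$, $s=\lceil m/d\rceil$. For $X,Y\subseteq\{1,\ldots,m\}$, we define the Laurent polynomial
\begin{equation}\label{eqstar}
X*Y=\sum_{\substack{x\in X,\ y\in Y\\ x\equiv y}}t^{(x-y)/d}
=\sum_{j=1}^{d}\Biggl(\,\sum_{\substack{x\in X\\ x\equiv j}}t^{\lfloor x/d\rfloor}\Biggr)\Biggl(\,\sum_{\substack{y\in Y\\ y\equiv j}}t^{-\lfloor y/d\rfloor}\Biggr),
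\end{equation}
where the congruences are modulo $d$. Its exponents lie between $1-s$ and $s-1$, its coefficients are integers between $0$ and $|Y|$, and its constant term is $|X\cap Y|$. We denote by $\pi(X,Y)$ the part of $X*Y$ with negative exponents, which is the contribution of the pairs with $x<y$.

Let $\PP$ be the set of polynomials $p_1t^{-1}+\ldots+p_{s-1}t^{1-s}$ with integer coefficients $0\leqslant p_i<s\ell$. Let $\QQ$ be defined in the same way with $0\leqslant p_i<(s+1)\ell$. Then $P+\pi(X,Y)\in\QQ$ whenever $P\in\PP$ and $|Y|=\ell$. Since $(1+1/s)^{s-1}<e$, $(s+1)\ell\leqslant m^2$, and $s-1<m/d$, we have
\begin{equation}\label{eqsizes}
|\PP|\leqslant|\QQ|\leqslant e|\PP|\qquad\text{and}\qquad|\QQ|\leqslant m^{2m/d}.
\end{equation}

\begin{defn}\label{defA}
The rows of the matrix $L$ are indexed by the pairs $(X,P)$ with $X\subseteq\{1,\ldots,m\}$ and $P\in\PP$. Its columns are indexed by the pairs $(Y,Q)$ with $Y\subseteq\{1,\ldots,m\}$, $|Y|=\ell$, and $Q\in\QQ$. The entry $L(X,P|Y,Q)$ is the image in $\K$ of
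$$X*Y+P-Q-1+t^s.$$
We set $A=A_{g,\ell,d}=\deg L$.
\end{defn}

The term $t^s$ does not cancel, so the entries of $A$ are integers. The matrix $A$ depends on $\F$ only through its characteristic.

\begin{lem}\label{lemkap}
The Kapranov rank of $A$ over $\F$ is at most $d+2$.
\end{lem}

\begin{proof}
By~\eqref{eqstar}, the matrix with entries $X*Y$ has rank at most $d$. The summand $P-1+t^s$ depends only on the row, and $Q$ depends only on the column.
\end{proof}

If $Q=P+\pi(X,Y)$, then $L(X,P|Y,Q)$ is the sum of $|X\cap Y|-1$ and terms of positive degree. In this case, whatever the characteristic is, we have
\begin{equation}\label{eqvalues}
A(X,P|Y,Q)=0\ \text{ if }X\cap Y=\varnothing,\qquad A(X,P|Y,Q)>0\ \text{ if }|X\cap Y|=1.
\end{equation}

\begin{defn}
A position $(X,P|Y,Q)$ is \textit{marked} if $X\cap Y=\varnothing$ and the equality $Q=P+\pi(X,Y)$ holds in $\Z[t^{-1}]$.
\end{defn}

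A marked position is determined by either of the triples $(X,Y,P)$ and $(X,Y,Q)$, and the number of marked positions is
\begin{equation}\label{eqT}
T=\binom m\ell2^{m-\ell}\,|\PP|.
\end{equation}

In general, the negative powers of $t$ do not cancel when we combine the row of one marked position with the column of another. We now describe a situation in which they do. For $c\in\{1,\ldots,m\}$, let $X_{<c}$ denote the set of elements of $X$ less than $c$, and let $X_{\geqslant c}$ and $Y_{>c}$ have similar meanings. If $c\leqslant x<y$, then $y>c$, so
\begin{equation}\label{eqsplit}
\pi(X,Y)=\pi(X_{<c},Y)+\pi(X_{\geqslant c},Y_{>c})
\end{equation}
for all $X$ and $Y$. Therefore, at a marked position, we can define
\begin{equation}\label{eqomega}
\Omega_c=P+\pi(X_{\geqslant c},Y_{>c})=Q-\pi(X_{<c},Y).
\end{equation}

\begin{defn}
The \textit{$c$th signature} of a marked position is $(X_{<c},Y_{>c},\Omega_c)$.
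\end{defn}

\begin{lem}\label{lemconf}
Let $(X,P|Y,Q)$ and $(X',P'|Y',Q')$ be marked positions with the same $c$th signature. If $c\in X$ and $c\in Y'$, then these positions are in conflict.
\end{lem}

\begin{proof}
We have $X_{<c}=X'_{<c}$ and $Y_{>c}=Y'_{>c}$, so~\eqref{eqsplit} and~\eqref{eqomega} give
$$P+\pi(X,Y')=P+\pi(X_{\geqslant c},Y_{>c})+\pi(X'_{<c},Y')=\Omega_c+\pi(X'_{<c},Y')=Q'.$$
An element of $X\cap Y'$ less than $c$ would belong to $X'\cap Y'$, and an element greater than $c$ would belong to $X\cap Y$. Both of these sets are empty, so $X\cap Y'=\{c\}$. In the same way, $P'+\pi(X',Y)=Q$ and $X'\cap Y\subseteq\{c\}$. The last intersection is empty because $c\notin X'$. By~\eqref{eqvalues}, the entry $A(X,P|Y',Q')$ is positive, and the other three entries of the $2\times2$ submatrix are zero.
\end{proof}

\section{Bounding the factorization rank}

In this section, we show that a conflict-free set contains an exponentially small fraction of the marked positions, and we deduce Theorems~\ref{thrsquare} and~\ref{thrrect}. We follow the information-theoretic approach to disjointness~\cite{BJKS}, in the version that conditions on an initial segment of one set and a final segment of the other, see~\cite{RY}. Identity~\eqref{eqomega} shows that this particular conditioning is compatible with the polynomials $P$ and $Q$. The use of sets of very different sizes comes from lopsided disjointness~\cite{Pat}.

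We write $H$ for Shannon entropy. We use the chain rule, the fact that conditioning does not increase entropy, and the bound $z\log(e/z)$ on the entropy of an event of probability $z$.

\begin{lem}\label{lementropy}
If $\Phi$ is a conflict-free set of marked positions, then
$$|\Phi|\leqslant e\left(\frac{2e\log g}{g}\right)^{\ell}T.$$
\end{lem}

\begin{proof}
Assume that $\Phi$ is non-empty, and choose $(X,P|Y,Q)\in\Phi$ uniformly at random. Let $x_c$ and $y_c$ be the indicators of the events $c\in X$ and $c\in Y$. Let $z_c$ be the indicator of the event that the $c$th signature of the chosen position is also the $c$th signature of some $(X',P'|Y',Q')\in\Phi$ with $c\in Y'$. Then

\noindent (i) $z_c=0$ implies $y_c=0$, by the definition of $z_c$;

\noindent (ii) $z_c=1$ implies $x_c=0$, by Lemma~\ref{lemconf};

\noindent (iii) $z_c$ is a function of $(X_{<c},Y,Q)$ and also a function of $(Y_{>c},X,P)$, by~\eqref{eqomega}.

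\noindent Put $a_c=\E z_c$, $b_c=\E y_c$, and $a=a_1+\ldots+a_m$. Note that $b_1+\ldots+b_m=\ell$.

First, we expose $X$ in increasing order. Using (iii) and then (ii), we get
$$H(X\mid Y,Q)=\sum_{c}H(x_c\mid X_{<c},Y,Q)\leqslant\sum_cH(x_c\mid z_c)\leqslant\sum_c(1-a_c)=m-a.$$
Since $\log|\Phi|=H(Y,Q)+H(X\mid Y,Q)$, it follows from~\eqref{eqsizes} and~\eqref{eqT} that
\begin{equation}\label{eqfirst}
|\Phi|\leqslant\binom m\ell|\QQ|\,2^{m-a}\leqslant e\,2^{\ell-a}\,T.
\end{equation}

Second, we expose $Y$ in decreasing order. By (i), the variable $y_c$ vanishes when $z_c=0$, and it equals one with conditional probability $b_c/a_c$ when $z_c=1$. Using (iii) again, we get
$$H(Y\mid X,P)=\sum_cH(y_c\mid Y_{>c},X,P)\leqslant\sum_cH(y_c\mid z_c)\leqslant\sum_{c:\,b_c>0}b_c\log\frac{ea_c}{b_c}.$$
By the concavity of the logarithm, the last sum is at most $\ell\log(ea/\ell)$. Since $\log|\Phi|=H(X,P)+H(Y\mid X,P)$ and $\binom m\ell\geqslant g^\ell$, we obtain
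\begin{equation}\label{eqsecond}
|\Phi|\leqslant2^m\,|\PP|\left(\frac{ea}{\ell}\right)^\ell\leqslant\left(\frac{2ea}{g\ell}\right)^\ell T.
\end{equation}
The lemma follows from~\eqref{eqfirst} if $a\geqslant\ell\log g$, and from~\eqref{eqsecond} otherwise.
\end{proof}

Lemmas~\ref{lemcover} and~\ref{lementropy} give the bound
\begin{equation}\label{eqmain}
\operatorname{factorization\ rank}(A_{g,\ell,d})\geqslant\frac1e\left(\frac{g}{2e\log g}\right)^\ell,
\end{equation}
which does not depend on $d$. It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thrsquare}]
Write $\Lambda=\log n$, and take $g=64$, $d=k-2$, and $\ell=\lfloor\mu\Lambda/576\rfloor$. We have $\mu\Lambda\geqslant\min\{\Lambda,3\Lambda/\log\Lambda\}$, so $\mu\Lambda$ tends to infinity with $n$, uniformly in $k$. By Lemma~\ref{lemkap}, the Kapranov rank of $A_{g,\ell,d}$ is at most $k$.

Neither dimension of this matrix exceeds $2^m|\QQ|$. We have $m\leqslant\mu\Lambda/9$, $d\geqslant k/3$, and $\mu\log\Lambda\leqslant k$, so~\eqref{eqsizes} implies
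$$\log\bigl(2^m|\QQ|\bigr)\leqslant m+\frac{2m}{d}\log m\leqslant\frac\Lambda9+\frac{2\mu\Lambda\log\Lambda}{3k}<\Lambda.$$
Thus we can enlarge the matrix to size $n\times n$ by repeating rows and columns. Since $\log(64/(12e))>0.97$, inequality~\eqref{eqmain} shows that the logarithm of its factorization rank is at least $0.97\ell-\log e$. This exceeds $\mu\Lambda/600$ once $\mu\Lambda$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrrect}]
We can assume that $\varepsilon<1$. Choose $g$ so large that
\begin{equation}\label{eqg}
\log\frac{g}{2e\log g}>(1-\varepsilon)\log(2eg).
\end{equation}
With $\Lambda=\log n$, take $\ell=\lfloor\Lambda/\log(2eg)\rfloor$ and $d=\lceil2g\log(g\Lambda)\rceil$. Then $m\leqslant g\Lambda$, and~\eqref{eqsizes} gives $|\QQ|\leqslant2^\ell$. Therefore, $A_{g,\ell,d}$ has at most $(eg)^\ell2^\ell\leqslant n$ columns and at most $2^{m+\ell}\leqslant n^{g+1}$ rows. Its Kapranov rank is at most $d+2=O(\log\log n)$, with the implied constant depending on $\varepsilon$ only. By~\eqref{eqmain} and~\eqref{eqg}, its factorization rank is at least $n^{1-\varepsilon}$ for large $n$. We repeat columns until there are $n$ of them and take the transpose.
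\end{proof}

\begin{remr}
The function $\log\log n$ enters both theorems through~\eqref{eqsizes} alone: each coefficient of $\pi(X,Y)$ takes about $\log\ell$ bits to record. This is the only reason why the construction does not answer Question~\ref{quest}.
\end{remr}

\section{Changing the ground field}

To prove Theorem~\ref{thrfields}, we show that a random sample of complex vectors spans a suitable subspace even if the sampling is only $h$-wise independent. We combine the normalization of Forster~\cite{For} with Rudelson's use of matrix moments for sampling~\cite{Rud}. The following form of the normalization, in which one passes to a subspace containing many of the vectors, is essentially known, see~\cite{HM}. We prove it for completeness.

\begin{lem}\label{lemforster}
Let $v_1,\ldots,v_n$ be non-zero vectors spanning $\C^r$. There are a number $N\geqslant n/(2r)$, a non-empty set $S\subseteq\{1,\ldots,n\}$, and an inner product on the span $V$ of the vectors $v_x$ with $x\in S$, such that all the eigenvalues of $\sum_{x\in S}\Pi_x$ lie in $[N/2,2N]$. Here $\Pi_x$ is the orthogonal projection of $V$ onto $\C v_x$.
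\end{lem}

\begin{proof}
For a set $U$ of indexes, let $\rk U$ be the dimension of the span of the corresponding vectors. Choose a non-empty $S_0$ maximizing $\lambda=|S_0|/\rk S_0$, and put $\rho=\rk S_0$ and $N=\lfloor\lambda\rfloor$. Then $\lambda\geqslant n/r\geqslant1$, so $N\geqslant n/(2r)$. Every $U\subseteq S_0$ satisfies $|S_0\setminus U|\geqslant N(\rho-\rk U)$. By Edmonds' base packing theorem~\cite{Edm}, these inequalities guarantee that $S_0$ contains $N$ disjoint bases of its span $V$. Let $S$ be their union.

Given an inner product on $V$, divide the Gram determinant of each of these bases by the product of the squared lengths of its vectors, and let $\Delta$ be the product of the $N$ quotients. By Hadamard's inequality, $0<\Delta\leqslant1$. The operator $G=N^{-1}\sum_{x\in S}\Pi_x$ is positive definite and has trace $\rho$. If we pass to the inner product $\langle u,G^{-1}v\rangle$, then every Gram determinant is divided by $\det G$, and the squared length of $v_x$ is multiplied by $\tr(\Pi_xG^{-1})$. These $N\rho$ multipliers have arithmetic mean one, so their product is at most one. Hence $\Delta$ is multiplied by at least $(\det G)^{-N}$.

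Now choose the inner product so that $\Delta$ is close to its supremum. Then $\det G$ is at least a number arbitrarily close to one. The eigenvalues of $G$ are positive and have mean one, so all of them are close to one.
\end{proof}

We also need the noncommutative Khintchine inequality, see~\cite[Section~7]{MJCFT}. It states that, for Hermitian matrices $M_x$, independent uniform signs $\sigma_x$, and a positive even integer $h$, we have
\begin{equation}\label{eqkhin}
\E\tr\Bigl(\sum_x\sigma_xM_x\Bigr)^h\leqslant h^{h/2}\,\tr\Bigl(\sum_xM_x^2\Bigr)^{h/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thrfields}]
Let $\Tr\colon\F_n\to\F_q$ be the field trace. We index the rows of a matrix $B$ by the elements $x\in\F_n$ and its columns by the polynomials $f$ over $\F_n$ of degree less than $h$. We put $B(x|f)=\infty$ if $\Tr f(x)=0$, and $B(x|f)=0$ otherwise. The matrix with entries $\Tr f(x)$ is a lifting of $B$ over every field containing $\F_q$. Its columns depend $\F_q$-linearly on $f$, which ranges over a space of dimension $h^2$. This proves the upper bound.

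Now consider a lifting of rank $r$ in characteristic zero. Its entries generate a field that embeds in $\C$. So there are vectors $v_x$ spanning $\C^r$ and linear forms $\varphi_f$ such that $\varphi_f(v_x)=0$ if and only if $\Tr f(x)=0$. No $v_x$ is zero, because $f$ can be a constant of non-zero trace. We take $N$, $S$, $V$, and $\Pi_x$ from Lemma~\ref{lemforster}.

Choose $f$ uniformly at random, and let $\xi_x$ be the indicator of the event $\Tr f(x)=0$. By interpolation, any $h$ of the variables $\xi_x$ are independent, and each of them has mean $1/q$. Consider the Hermitian operator
$$Z=\sum_{x\in S}\left(\xi_x-\frac1q\right)\Pi_x.$$
We claim that $\|Z\|\geqslant N/(2q)$ for every $f$. If the vectors $v_x$ with $x\in S$ and $\xi_x=1$ do not span $V$, then a unit vector $w\in V$ orthogonal to all of them satisfies $\langle w,Zw\rangle\leqslant-N/(2q)$. If they do span $V$, then $\varphi_f$ vanishes on $V$. In this case $\xi_x=1$ for all $x\in S$, and $\|Z\|\geqslant(1-1/q)N/2\geqslant N/(2q)$.

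The quantity $\tr Z^h$ is a polynomial of degree at most $h$ in the $\xi_x$, so its mean does not change if we make these variables fully independent. Having done so, we take an independent copy $(\xi'_x)$ of the family $(\xi_x)$. The function $M\mapsto\tr M^h$ is convex on Hermitian operators, and the differences $\xi_x-\xi'_x$ are independent and symmetric. Jensen's inequality and~\eqref{eqkhin} give
$$\E\tr Z^h\leqslant\E\tr\Bigl(\sum_{x\in S}\sigma_x(\xi_x-\xi'_x)\Pi_x\Bigr)^h\leqslant h^{h/2}\,r\,(2N)^{h/2},$$
where we used that $\dim V\leqslant r$ and that $\sum_{x\in S}(\xi_x-\xi_x')^2\Pi_x$ has norm at most $2N$. On the other hand, the claim implies $\E\tr Z^h\geqslant(N/(2q))^h$. Comparing these estimates and using $r\leqslant n$, we get
$$\frac n{2r}\leqslant N\leqslant8hq^2r^{2/h}\leqslant8h\,n^{4/h},$$
so $r\geqslant n^{1-4/h}/(16h)$.
\end{proof}

\end{document}
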